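\documentclass[12pt, reqno]{amsart}
\usepackage[body={6.3in,9.3in]}{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tf}{\mathcal{T}f}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\title[Zeros of random tropical polynomials: a short proof]{Zeros of random tropical polynomials:\\ a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_n$ count the zeros of the tropical polynomial $\min_{0\le i\le n}(C_i+ix)$, whose coefficients are i.i.d.\ with a continuous distribution $F$ satisfying $F(y)\sim Cy^a$ at $0$. We give a short proof of the central limit theorem of Baccelli and Tran for $Z_n$, under their hypotheses. An explicit change of scale gives the heights of the vertices of a Poisson convex hull a drift of exactly one, and this reduces the theorem to the central limit theorem for i.i.d.\ sums. The proof also shows that the original statement needs two corrections. Its variance has a superfluous factor $a$. Its centering lacks a deterministic term, which is negligible unless $F(y)/y^a$ converges extremely slowly.
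\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In min-plus arithmetic, the polynomial with coefficients $C_0,\ldots,C_n$ is the concave, piecewise linear function
$$ \Tf(x)=\min_{i=0,\ldots,n}(C_i+ix), $$
and a zero of $\Tf$ is a point where two or more terms tie for the minimum. Take the coefficients independent with common distribution $F$, and write $Z_n$ for the number of distinct zeros. The main theorem of Baccelli and Tran \cite[Theorem 1]{BT} says that $Z_n$ is asymptotically normal when $F$ behaves like a power at the origin. We give an elementary proof of that theorem, in the following corrected form.

\begin{thm}\label{thm:main}
Let $F$ be a continuous distribution on $(0,\infty)$ with $F(y)=Cy^a+o(y^a)$ as $y\to0$, where $C,a>0$. Then, as $n\to\infty$,
\begin{equation}\label{eqn:main}
\frac{Z_n-\frac{2a+2}{2a+1}\log n+d_n}{\sqrt{\frac{2(a+1)(2a^2+2a+1)}{(2a+1)^3}\log n}}\stackrel{d}{\to}\N(0,1),
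\end{equation}
where $d_n$ is the deterministic sequence defined in \eqref{eqn:D}, and $0\le d_n=o(\log n)$. The term $d_n$ can be omitted whenever
\begin{equation}\label{eqn:rate}
F(y)=Cy^a\bigl(1+o(|\log y|^{-1/4})\bigr)\quad\text{as }y\to0.
\end{equation}
\end{thm}

Condition \eqref{eqn:rate} holds for the exponential, gamma, beta and Weibull distributions, and for the uniform distribution on $(0,1)$.

The hypotheses for \eqref{eqn:main} are those of \cite{BT}, which we always quote from its arXiv version. The formula printed there differs from \eqref{eqn:main} in two places, and both changes are necessary. First, its variance is $a$ times ours. This is a slip in a substitution: the renewal approximation in \cite[\S6]{BT}, evaluated at time $\log(n)/a$, gives the constant in \eqref{eqn:main}. Second, it has no term $d_n$. Example~\ref{ex:slow} shows that the statement without $d_n$ can fail, even for $a=1$ and a positive continuous density. By convergence of types, Theorem~\ref{thm:main} implies that the printed formula holds exactly when $a=1$ and $d_n=o(\sqrt{\log n})$.

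\subsection{Connections to random polytopes}
The zeros of $\Tf$ correspond to the edges of the lower convex hull of the points $(i,C_i)$. For uniform points in a polygon, asymptotic normality of the number of edges is due to Groeneboom \cite{G88}. There are now several other approaches to the uniform case. Gusakova and Th\"ale \cite{GT} wrote the vertex count of a random convex chain as a sum of independent Bernoulli variables, and Besau and Th\"ale \cite{BeT} treated it by analytic combinatorics. Pardon \cite{P} and Th\"ale \cite{T} handled arbitrary planar convex bodies, by mixing estimates and by a second-order Poincar\'e inequality respectively. For general $F$, the only earlier argument we know is that of \cite{BT}.

\subsection{Connections to stick-breaking}
For a homogeneous Poisson process in a quadrant, the ratios of the heights of consecutive hull vertices are i.i.d.\ $Beta(1,2)$. See Groeneboom \cite{G12}, who builds on work of Nagaev and Khamdamov and on \cite{Na}. Baccelli and Tran found that for general $F$ the heights form a Markov chain, with ratios that are only asymptotically $Beta(a,2)$. They applied Korshunov's central limit theorem for transient chains \cite{K}, followed by Anscombe's theorem. Korshunov's theorem requires a rate of convergence for the drift, and the renewal approximation of Alsmeyer and Marynych \cite{AM} has a similar requirement. The hypothesis $F(y)\sim Cy^a$ provides no such rate.

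We avoid estimating the drift at all, by passing to a scale on which it is constant. Solving a Poisson equation to obtain a martingale is a standard device \cite{GL}. The new observation is that for this chain the equation has a closed-form solution, for every $F$.

\subsection{Proof overview}
Multiplying the coefficients by a positive constant does not change $Z_n$, so we assume $F(1)<1$. For $0<y\le1$, put
$$ G(y)=-\log(1-F(y)),\qquad H(y)=\int_0^yG(w)\,dw,\qquad K(y)=\int_0^yH(w)\,dG(w). $$
Our change of scale is the decreasing function
\begin{equation}\label{eqn:m}
m(y)=\int_y^1\frac{K(w)}{H(w)^2}\,dw.
\end{equation}
Call a point of a set $S\subset\R^2$ a \emph{left vertex} if, for some $s>0$, it is the unique minimizer of $y+sx$ over $(x,y)\in S$. \emph{Right vertices} are defined in the same way with $s<0$. Let $\Phi$ be a Poisson point process on $\R\times(0,1]$ with intensity $dx\,dG(y)$, and let $\Phi_I$ be its restriction to $I\times(0,1]$.

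\begin{prop}\label{prop:ppp}
Let $J(\eps)$ be the number of left vertices of $\Phi_{[0,\infty)}$ of height greater than $\eps$. Put $\mu=\frac1a+\frac1{a+1}$ and $\sigma^2=\frac1{a^2}+\frac1{(a+1)^2}$. Then, as $\eps\to0$,
$$ \frac{J(\eps)-m(\eps)}{(\sigma/\mu)\sqrt{m(\eps)}}\stackrel{d}{\to}\N(0,1). $$
\end{prop}

If $Y_0>Y_1>\cdots$ are the heights of the left vertices, then $m(Y_k)-m(Y_0)-k$ turns out to be a martingale. Its increments approach i.i.d.\ variables in $L^2$. The errors are orthogonal, so their sum is negligible however slowly they decay. This gives the proposition.

To deduce Theorem~\ref{thm:main}, we round the abscissas of $\Phi$ to integers. The Poisson model and this coupling come from \cite{BT}. We control the rounding error by one application of Mecke's formula. We then obtain two independent vertex counts by cutting the strip at its midpoint, so the chain never has to be stopped at the lowest point.

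\subsection{Scope and organization}
Beyond basic facts on Poisson processes, the proof uses only Mecke's formula and the central limit theorem for i.i.d.\ sums. No result of \cite{BT} is assumed. Section~\ref{sec:background} translates zeros into vertices. Proposition~\ref{prop:ppp} is proved in Section~\ref{sec:ppp}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:discuss}, which is not needed for the proof, shows that $d_n$ cannot be removed in general.

\subsection*{Notation}
The \emph{abscissa} and \emph{height} of $(x,y)$ are $x$ and $y$. We write $N^+(S)$ and $N^-(S)$ for the numbers of left and right vertices of $S$, and $N^\pm_\eps(S)$ for the numbers of those with height greater than $\eps$. We put $S_n=\{(i,C_i):0\le i\le n\}$ and $p=\frac{a+1}{2a+1}$, so that $ap=1/\mu$. Finally, $X_n=o_P(b_n)$ means that $X_n/b_n\to0$ in probability.

\section{Background}\label{sec:background}

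For a finite set $S\subset\R^2$, define
$$ h_S(y)=\min\{x':(x',y')\in\conv S,\ y'\le y\},\qquad\min\emptyset=\infty. $$

\begin{lem}\label{lem:vertices}
\textup{(i)} Almost surely, $Z_n=N^+(S_n)+N^-(S_n)-2$.

\textup{(ii)} A point $(x,y)\notin S$ is a left vertex of $S\cup\{(x,y)\}$ if and only if $x<h_S(y)$.
\end{lem}

\begin{proof}
(i) The value $\Tf(s)$ is the minimum of $y+sx$ over $S_n$. So the $Z_n+1$ linear pieces of $\Tf$ correspond to the points that are unique minimizers for some $s$. Since $F$ is continuous, $s=0$ a.s.\ lies in the interior of one piece. That piece is counted by both $N^+$ and $N^-$, and every other piece by exactly one of them.

(ii) The inequality says that the compact convex set $\conv S$ misses the quadrant $(-\infty,x]\times(-\infty,y]$. By separation, this holds if and only if some linear form with nonnegative coefficients is strictly smaller at $(x,y)$ than at every point of $S$. A small perturbation makes both coefficients positive.
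\end{proof}

We also recall Mecke's formula \cite[Chapter 4]{LP}. If $\Psi$ is a Poisson process with finite diffuse intensity $\nu$, and $f\ge0$ is measurable, then
\begin{equation}\label{eqn:mecke}
\E\sum_{v\in\Psi}f(v,\Psi\setminus\{v\})=\int\E f(v,\Psi)\,\nu(dv).
\end{equation}

\section{Lower convex hull of the Poisson point process}\label{sec:ppp}

The functions $G$, $H$ and $K$ are continuous and positive on $(0,1]$. Integration by parts gives $K=GH-R$, where $R(y)=\int_0^yG(w)^2\,dw$. As $y\to0$,
\begin{equation}\label{eqn:asymp}
G(y)\sim Cy^a,\qquad H(y)\sim\frac{Cy^{a+1}}{a+1},\qquad R(y)\sim\frac{C^2y^{2a+1}}{2a+1}.
\end{equation}
Therefore
\begin{equation}\label{eqn:slope}
\gamma(y):=\frac{R(y)}{G(y)H(y)}\to p,\qquad -y\,m'(y)=(1-\gamma(y))\frac{yG(y)}{H(y)}\to\frac1\mu.
\end{equation}

We begin with the transition law of the heights. It appears in \cite[\S6]{BT}, and we derive it here by a change of coordinates.

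\begin{lem}\label{lem:chain}
The heights $Y_0>Y_1>\cdots$ of the left vertices of $\Phi_{[0,\infty)}$ form a Markov chain with transition kernel
$$ Q(y,dz)=\frac{(y-z)\,dG(z)}{H(y)},\qquad0<z<y. $$
\end{lem}

\begin{proof}
Let $V_0$ be the leftmost point, and $L_0$ the vertical line through it. Suppose we have found $V_0,\ldots,V_k$ and a line $L_k$ through $V_k=(x,y)$, meeting the horizontal axis at $t_k\ge x$, with two properties. No point lies to the left of $L_k$. Given $V_0,\ldots,V_k$, the points lower than $V_k$ form a Poisson process of intensity $dx'\,dG(z)$ on the region to the right of $L_k$ and below height $y$. Both properties hold for $k=0$.

Label each point $(x',z)$ of this region by $(t,z)$, where $t$ is the place at which the line from $V_k$ through $(x',z)$ meets the horizontal axis. Since $x'=x+(t-x)(1-z/y)$, the labels form a Poisson process on $(t_k,\infty)\times(0,y)$ with the product intensity $dt\,(1-z/y)\,dG(z)$. This is a process of arrivals in $t$, at constant rate $H(y)/y$, with i.i.d.\ marks of law $Q(y,\cdot)$. Let $V_{k+1}$ be the point that arrives first, and $L_{k+1}$ the line through $V_k$ and $V_{k+1}$. The height of $V_{k+1}$ has law $Q(y,\cdot)$. No point lies to the left of $L_{k+1}$, and the arrival process starts afresh after its first arrival. So both properties pass to $k+1$.

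The lines $L_k$ have slopes $-s_k$ with $\infty=s_0>s_1>\cdots>0$, and $V_k$ is the unique minimizer for $s_{k+1}<s<s_k$. The abscissas of the $V_k$ tend to infinity while their heights stay positive, so $s_k\to0$. Hence the $V_k$ are all the left vertices.
\end{proof}

The next identity is the reason for the definition \eqref{eqn:m}.

\begin{lem}\label{lem:key}
For every $y\in(0,1]$, we have $\int(m(z)-m(y))\,Q(y,dz)=1$.
\end{lem}

\begin{proof}
For $0<w<y$, integration by parts gives
$$ H(y)\,Q(y,(0,w])=H(w)+(y-w)G(w)=H(w)^2\,\frac{d}{dw}\Bigl(\frac{w-y}{H(w)}\Bigr). $$
By Tonelli's theorem, used twice, $H(y)$ times the integral in the lemma equals
\[ \int_0^yK(w)\,\frac{d}{dw}\Bigl(\frac{w-y}{H(w)}\Bigr)dw=\int_0^yH(z)\,\frac{y-z}{H(z)}\,dG(z)=H(y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ppp}]
Let $E_k,E_k'$, $k\ge1$, be standard exponential variables, independent of each other and of $Y_0$. We may generate the chain by taking the smallest solutions $W_k$, $Y_k$ of
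\begin{equation}\label{eqn:twostep}
H(W_k)=e^{-E_k}H(Y_{k-1}),\qquad G(Y_k)=e^{-E_k'}G(W_k).
\end{equation}
Indeed, given $Y_{k-1}=y$, the variable $W_k$ has law $G(w)\,dw/H(y)$ on $(0,y)$. Given $W_k=w$, the variable $Y_k$ has law $dG(z)/G(w)$ on $(0,w)$. Integrating over $w\in(z,y)$ gives $Q(y,dz)$. Put
$$ \xi_k=\frac{E_k}{a+1}+\frac{E_k'}{a},\qquad\Delta_k=\mu\bigl(m(Y_k)-m(Y_{k-1})\bigr)-\xi_k. $$
The $\xi_k$ are i.i.d.\ with mean $\mu$ and variance $\sigma^2$. By Lemma~\ref{lem:key}, the $\Delta_k$ are martingale differences.

We claim that $\E\Delta_k^2\to0$. By \eqref{eqn:asymp} and \eqref{eqn:slope}, the three functions
$$ \frac{\log H(w)}{a+1}-\log w,\qquad\frac{\log G(w)}{a}-\log w,\qquad-\mu\,w\,m'(w) $$
extend continuously to $[0,1]$, and the third equals $1$ at $0$. Let $\eta_k$ be the sum of their oscillations on $[0,Y_{k-1}]$. The $\eta_k$ are bounded by a constant. They tend to $0$ a.s., because $G(Y_k)\le G(1)e^{-E_1'-\cdots-E_k'}$ forces $Y_k\to0$. Write $\lambda_k=\log(Y_{k-1}/Y_k)$. Taking logarithms in \eqref{eqn:twostep}, and integrating the third function against $dw/w$, we get respectively
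$$ |\lambda_k-\xi_k|\le\eta_k,\qquad\bigl|\mu\bigl(m(Y_k)-m(Y_{k-1})\bigr)-\lambda_k\bigr|\le\eta_k\lambda_k. $$
Hence $|\Delta_k|\le\eta_k(1+\eta_k+\xi_k)$. As $\xi_k$ is independent of $\eta_k$, the claim follows by bounded convergence.

Martingale differences are orthogonal, so $\E(\Delta_1+\cdots+\Delta_k)^2=o(k)$. Thus $\mu\,m(Y_k)=\xi_1+\cdots+\xi_k+o_P(\sqrt k)$, and the classical central limit theorem gives
$$ \frac{m(Y_k)-k}{(\sigma/\mu)\sqrt k}\stackrel{d}{\to}\N(0,1). $$
The function $m$ is strictly decreasing, and $m(\eps)\to\infty$ by \eqref{eqn:slope}. Fix $u\in\R$ and take $k=\lfloor m(\eps)+u(\sigma/\mu)\sqrt{m(\eps)}\rfloor$. Then
\[ \P(J(\eps)\le k)=\P\bigl(m(Y_k)\ge m(\eps)\bigr)\to\P(\N(0,1)\ge-u)=\P(\N(0,1)\le u).\qedhere \]
\end{proof}

It remains to evaluate $m$. With $\gamma$ as in \eqref{eqn:slope}, define
\begin{equation}\label{eqn:D}
D(y)=\int_y^1(\gamma(w)-p)^2\,\frac{R'(w)}{R(w)}\,dw,\qquad d_n=2D(n^{-1/a}).
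\end{equation}

\begin{lem}\label{lem:center}
We have $2m(n^{-1/a})=2p\log n-d_n+O(1)$ and $0\le d_n=o(\log n)$. Under \eqref{eqn:rate}, $d_n=o(\sqrt{\log n})$.
\end{lem}

\begin{proof}
Since $H'/H=\gamma R'/R$, completing the square gives
$$ -m'=\gamma(1-\gamma)\frac{R'}{R}=p^2\frac{R'}{R}+(1-2p)\frac{H'}{H}-(\gamma-p)^2\frac{R'}{R}. $$
Integrate over $[y,1]$, using \eqref{eqn:asymp} and $p^2(2a+1)+(1-2p)(a+1)=ap$. The result is $m(y)=ap\log(1/y)-D(y)+O(1)$. As $\gamma\to p$ and $0<R'(w)/R(w)=O(1/w)$, we have $0\le D(y)=o(|\log y|)$. Under \eqref{eqn:rate}, the relative errors in \eqref{eqn:asymp} are $o(|\log y|^{-1/4})$. Hence so is $\gamma(y)-p$, and $D(y)=o(|\log y|^{1/2})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Put $r=n+1$ and $\Psi=\Phi_{[0,r)}$. Let $C_0^*,\ldots,C_n^*$ be i.i.d., independent of $\Phi$, with law $F$ conditioned on $(1,\infty)$. Define $C_i$ as the least height in $\Phi_{[i,i+1)}$, or as $C_i^*$ if that set is empty. Since $e^{-G}=1-F$, the $C_i$ are i.i.d.\ with law $F$.

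\begin{prop}\label{prop:coupling}
Under this coupling, $\E|N^\pm(S_n)-N^\pm(\Psi)|$ is bounded uniformly in $n$.
\end{prop}

\begin{proof}
By reflection it suffices to treat left vertices. We condition on the $C_i^*$. For a finite set $S\subset[0,r)\times(0,1]$, let $\tau(S)$ be its least abscissa, with $\tau(\emptyset)=r$, and put
$$ \widetilde S=\{(\lfloor x\rfloor,y):(x,y)\in S\}\cup\{(i,C_i^*):0\le i\le n\}. $$
Then
\begin{equation}\label{eqn:shift}
h_{\widetilde S}(y)\le h_S(y)\le h_{\widetilde S}(y)+1+\tau(S),\qquad0<y\le1.
\end{equation}
The first inequality holds because rounding moves points to the left. For the second, take a convex combination of points of $\widetilde S$. Replace each rounded point by its original, and each $(i,C_i^*)$ by the leftmost point of $S$. No point moves up, and none moves right by more than $1+\tau(S)$. (If $S$ is empty, all three expressions in \eqref{eqn:shift} are infinite.)

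The lowest point of $\widetilde\Psi$ with abscissa $i$ is $(i,C_i)$, so $\widetilde\Psi$ and $S_n$ have the same left vertices. Those of height greater than $1$ lie to the left of all the rounded points. Hence there are at most $\tau(\Psi)$ of them, and $\E\tau(\Psi)\le1/G(1)$.

The points of $\Psi$ a.s.\ have distinct heights, so rounding maps them bijectively to the points of $\widetilde\Psi$ of height at most $1$. Call $v=(x,y)\in\Psi$ \emph{bad} if exactly one of $v$ and its image is a left vertex of its own set. With $S=\Psi\setminus\{v\}$, Lemma~\ref{lem:vertices}(ii) says that exactly one of the inequalities $x<h_S(y)$ and $\lfloor x\rfloor<h_{\widetilde S}(y)$ then holds. By \eqref{eqn:shift}, this forces $h_S(y)<\infty$ and
$$ h_S(y)-1-\tau(S)\le x\le h_S(y)+1. $$
So $x$ lies in an interval of length $2+\tau(S)$ that depends only on $S$ and $y$. By \eqref{eqn:mecke}, the expected number of bad points is at most $(2+\E\tau(\Psi))\,G(1)\le2G(1)+1$.
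\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps=n^{-1/a}(\log n)^{1/(4a)}$. The expected number of points of $\Psi$ of height at most $\eps$ is $rG(\eps)=O((\log n)^{1/4})$. Together with Lemma~\ref{lem:vertices}(i) and Proposition~\ref{prop:coupling}, this gives
\begin{equation}\label{eqn:split}
Z_n=N_\eps^+(\Psi)+N_\eps^-(\Psi)+o_P(\sqrt{\log n}).
\end{equation}

With probability $1-e^{-rG(\eps/2)/4}\to1$, the process $\Phi$ has a point in $[0,r/4]\times(0,\eps/2]$. On this event, $N_\eps^+(\Phi_{[0,b)})$ is the same for all $b\in[r/2,\infty]$. To see this, suppose that $(x,y)$, with $y>\eps$, is the unique minimizer for some $s>0$ in one of these sets. Then
$$ \eps<y+sx<\eps/2+sr/4. $$
This gives $\eps/2<sr/4$, and so $y+sx<sr/2$. Thus $x<r/2$, and every point with abscissa at least $r/2$ gives a larger value. Hence $(x,y)$ is the unique minimizer in all of the sets.

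Let $A_n=N^+_\eps(\Phi_{[0,r/2)})$ and $B_n=N^-_\eps(\Phi_{(r/2,r]})$. They are independent, because they depend on disjoint parts of $\Phi$, and they have the same law by reflection. Taking $b=r/2$, $r$ and $\infty$ shows that $A_n=N_\eps^+(\Psi)=J(\eps)$ with probability tending to one. Likewise $B_n=N_\eps^-(\Psi)$ with probability tending to one. So \eqref{eqn:split} and Proposition~\ref{prop:ppp} yield
$$ \frac{Z_n-2m(\eps)}{(\sigma/\mu)\sqrt{2p\log n}}\stackrel{d}{\to}\N(0,1), $$
where we used $m(\eps)\sim p\log n$, a consequence of \eqref{eqn:slope}. Also by \eqref{eqn:slope}, $m(\eps)=m(n^{-1/a})+O(\log\log n)$. Since
$$ 2p=\frac{2a+2}{2a+1},\qquad\frac{2p\,\sigma^2}{\mu^2}=\frac{2(a+1)(2a^2+2a+1)}{(2a+1)^3}, $$
all the assertions of the theorem now follow from Lemma~\ref{lem:center}.
\end{proof}

\section{Discussion}\label{sec:discuss}

The normal limit, its scale and the leading order of $Z_n$ depend on $F$ only through $a$. The centering is more sensitive. Since $D$ is the integral of a square, oscillations of $F(y)/y^a$ do not cancel, and their total effect can exceed the random fluctuations.

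\begin{ex}\label{ex:slow}
Write $\theta=\log y$ and $\delta=\delta(y)=|\log y|^{-1/8}$. For small $y$, let $G(y)=y(1+\delta\sin\theta)$. Then $G'(y)\to1$ as $y\to0$, so we can extend $G$ to an unbounded function on $[0,\infty)$ with a positive continuous derivative. The distribution $F=1-e^{-G}$ has a positive continuous density and satisfies $F(y)\sim y$. Here $a=1$ and $p=2/3$.

For $0<u<1$, the ratio $\delta(yu)/\delta(y)$ is at most $1$ and tends to $1$ as $y\to0$. Substitute $w=yu$ in the integrals defining $H$ and $R$. By dominated convergence,
\begin{align*}
H(y)&=\frac{y^2}{2}\Bigl(1+\delta\,\frac{4\sin\theta-2\cos\theta}{5}+o(\delta)\Bigr),\\
R(y)&=\frac{y^3}{3}\Bigl(1+\delta\,\frac{9\sin\theta-3\cos\theta}{5}+o(\delta)\Bigr).
\end{align*}
Hence $\gamma(y)-\frac23=-\frac2{15}\delta\cos\theta+o(\delta)$. As $R'(y)/R(y)\sim3/y$, we find
$$ d_n\sim\frac{8}{75}\int_1^{\log n}t^{-1/4}\cos^2t\,dt\sim\frac{16}{225}(\log n)^{3/4}. $$
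By Theorem~\ref{thm:main}, $(Z_n-\frac43\log n)/\sqrt{\log n}$ tends to $-\infty$ in probability.
\end{ex}

With $\delta=|\log y|^{-1/4}$, the same computation shows that $d_n/\sqrt{\log n}$ has a positive limit. So the $o$ in \eqref{eqn:rate} cannot be replaced by $O$.

The term $d_n$ is lost in \cite[\S6]{BT} at the verification of Korshunov's drift condition. There the error in the jump law is bounded in terms of the absolute error $G(y)-Cy^a$. The jump law is a ratio, however, so the relevant quantity is the relative error, which may tend to zero arbitrarily slowly. Lemma~\ref{lem:key} makes that estimate unnecessary.

\end{document}
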